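\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\II}{II}

\begin{document}

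\title[Lifts of austere and arid submanifolds]{When does the parallel transport map preserve \\ the austere and arid properties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parallel transport map lifts closed submanifolds of a compact normal homogeneous space $G/K$ to proper Fredholm (PF) submanifolds of a Hilbert space. Morimoto asked whether this lift preserves the austere and the arid properties. We answer both questions for every $G/K$. All austere submanifolds have austere lifts if and only if $G/K$ has constant curvature. All arid submanifolds have arid lifts if and only if neither $\mathrm{G}_2/\mathrm{SU}(3)$ nor $\mathrm{Spin}(7)/\mathrm{G}_2$ is a local factor of $G/K$, and the same holds for weakly reflective submanifolds. We also show that the lift of an arbitrary closed submanifold is austere exactly when the local reflection in that submanifold preserves volume.
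\end{abstract}

\maketitle

\section*{Introduction}

Following Harvey and Lawson \cite{HL82}, one calls a submanifold $N$ of a Riemannian manifold \emph{austere} if the spectrum of each shape operator, counted with multiplicities, is symmetric about $0$. Two related notions are defined by means of the ambient isometries which preserve $N$ and fix a given point $p \in N$. If every normal vector at every $p$ is reversed by such an isometry, then $N$ is \emph{weakly reflective} (Ikawa, Sakai and Tasaki \cite{IST09}). If every nonzero normal vector is moved by such an isometry, then $N$ is \emph{arid} (Taketomi \cite{Tak18}). A weakly reflective submanifold is both austere and arid, and in finite dimensions each of these properties implies minimality.

The three definitions make sense for Terng's \emph{proper Fredholm} (PF) submanifolds of Hilbert spaces \cite{Ter89}, whose shape operators are compact. The main source of PF submanifolds is the \emph{parallel transport map} $\Phi_K : V_\fg \to G/K$, a Riemannian submersion from $V_\fg = L^2([0,1],\fg)$ onto a compact normal homogeneous space (\cite{KT93}, \cite{TT95}). Each closed submanifold $N$ of $G/K$ has a PF lift $\hat N := \Phi_K^{-1}(N)$, which is minimal in a regularized sense if $N$ is minimal (\cite{KT93}, \cite{HLO06}). Morimoto \cite{M2} raised the following questions.
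\begin{enumerate}
\item[] Question A: \quad \emph{Does an austere $N$ have an austere lift?}
\item[] Question B: \quad \emph{Does an arid $N$ have an arid lift?}
\end{enumerate}

For $G/K = \mathrm{SO}(n+1)/\mathrm{SO}(n)$ he proved that $N$ is austere if and only if $\hat N$ is \cite[Theorem 4.1]{M2}. Later he answered Question A affirmatively for orbits of Hermann actions, provided that the root system is reduced, or the two involutions commute, or $G$ is simple. He also found non-austere orbits with austere lifts (\cite{M4}; see \cite{M5} for sigma-actions). These results rest on a formula for the principal curvatures of $\hat N$ (\cite{Koi02}, \cite{M2}) which requires $G/K$ to be symmetric and $N$ to be curvature adapted. He answered Question B and its weakly reflective analogue affirmatively for effective semisimple symmetric pairs with the Killing metric (\cite[Theorem 8]{M1}, \cite[Theorem 5.1]{M2}), and for isotropy irreducible spaces when $G$ is the identity component of the isometry group \cite{M3}.

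In this paper we settle both questions for all compact normal homogeneous spaces. The main results are Theorems \ref{thmA} and \ref{thmB}:
\begin{enumerate}
\item[] \emph{The answer to Question A is affirmative if and only if $G/K$ has constant sectional curvature.}
\item[] \emph{The answer to Question B is affirmative if and only if no de Rham factor of the universal cover of $G/K$ is presented as $\mathrm{G}_2/\mathrm{SU}(3)$ or $\mathrm{Spin}(7)/\mathrm{G}_2$.}
\end{enumerate}
In every negative case we give a compact embedded counterexample. For Question A it is a closed geodesic or a minimal surface, and for Question B it is even weakly reflective. For an individual submanifold, curvature adapted or not, Theorem \ref{thmdet} determines the nonzero principal curvatures of $\hat N$ and gives a necessary and sufficient condition for $\hat N$ to be austere.

Section 1 fixes the notation. In Section 2 we study the principal curvatures of $\hat N$, and in Section 3 we lift isometries of $G/K$ to $V_\fg$. Sections 4 and 5 answer Questions A and B respectively. Section 6 discusses the converse questions, which we do not settle.

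\section{The parallel transport map}

Throughout, $G$ is a connected compact Lie group with a bi-invariant metric, $K$ is any closed subgroup, and $\fg = \fk \oplus \fm$ is the orthogonal decomposition. We give $M = G/K$ the normal homogeneous metric and identify $\fm$ with the tangent space at $o = eK$. A \emph{closed submanifold} is compact, embedded and without boundary.

We recall some facts from \cite{Ter95} and \cite{TT95}. For $u \in V_\fg$ let $E_u$ solve $E_u^{-1}E_u' = u$, $E_u(0) = e$, and set $\Phi_K(u) := E_u(1)K$. The group $H^1([0,1],G)$ acts isometrically on $V_\fg$ by $g * u = gug^{-1} - g'g^{-1}$, and $E_{g*u}(1) = g(0)E_u(1)g(1)^{-1}$. The paths with $g(1) = e$ act transitively on $V_\fg$ and cover the action of $G$ on $M$. Hence pointwise questions may be studied at $0 \in V_\fg$ and $o \in M$. The map $\Phi_K$ is a Riemannian submersion and a principal bundle with group
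\[
\cK := \{ g \in H^1([0,1],G) \mid g(0) = e,\ g(1) \in K \}.
\]
The horizontal lift of $\xi \in \fm$ at $0$ is the constant path $\xi$. Geodesics of $M$ lift to horizontal straight lines, so that for every nonempty $D \subset M$
\begin{equation}\label{dist}
\dist(u, \Phi_K^{-1}(D)) = \dist(\Phi_K(u), D).
\end{equation}
For a closed submanifold $N$ we identify the normal spaces of $\hat N = \Phi_K^{-1}(N)$ with those of $N$. We write $A_\xi$ and $\hat A_\xi$ for the shape operators of $N$ and $\hat N$, extended by zero on the normal spaces.

For $x,y,z \in \fm$ set
\[
\Lambda_x y := \tfrac12 [x,y]_\fm, \qquad C_x y := -[x,[x,y]_\fk], \qquad \tau(x,y,z) := \la [x,y],z \ra .
\]
Then $\Lambda_x$ is skew, $C_x$ is symmetric and nonnegative, and $\tau$ defines an invariant $3$-form on $M$. Up to sign $\tau$ is the torsion of the canonical connection. If vector fields along the geodesic $\exp(t\xi)o$ are written as $\exp(t\xi)_* y(t)$, their covariant derivative is $y' + \Lambda_\xi y$. The curvature tensor and the Jacobi operator $R_x = R(\cdot,x)x$ satisfy (\cite[Chapter X]{KN})
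\begin{gather}
\label{curv} R(x,y) = [\Lambda_x,\Lambda_y] - \Lambda_{[x,y]_\fm} - \ad([x,y]_\fk)|_\fm, \\
\label{sec} R_x = C_x - \Lambda_x^2, \qquad \la R_x y,y \ra = |[x,y]_\fk|^2 + \tfrac14 |[x,y]_\fm|^2 .
\end{gather}

\section{Principal curvatures}

Let $N$ be a closed submanifold of codimension $q$, let $\xi \in T_p^\perp N$, and let $P$ and $Q$ be the projections onto $T_pN$ and $T_p^\perp N$. Denote by $R(t)$ the Jacobi operator along the geodesic $\exp_p(t\xi)$, written in a parallel frame, and put $R'_\xi := R'(0)$. Define $Z(t)$ and $\theta_\xi(t)$ by
\[
Z'' + R(t) Z = 0, \quad Z(0) = P, \quad Z'(0) = Q - A_\xi, \qquad \theta_\xi(t) := t^{-q} \det Z(t).
\]
Thus $\theta_\xi(t)$ is the Jacobian of the normal exponential map at $t\xi$, familiar from the theory of tubes \cite{Gra}. The following theorem builds on the correspondence between the focal points of $N$ and $\hat N$, which is due to Terng and Thorbergsson \cite{TT95}.

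\begin{thm}\label{thmdet}
Let $N$ be a closed submanifold of a compact normal homogeneous space.
\begin{enumerate}
\item[(i)] Each $\theta_\xi$ extends to an entire function. If $\mu$ runs through the nonzero eigenvalues of $\hat A_\xi$ with multiplicities, then $\sum \mu^2 < \infty$ and
\[
\prod_\mu (1 - t\mu) e^{t\mu} = e^{t \tr A_\xi}\, \theta_\xi(t).
\]
\item[(ii)] $\hat N$ is austere if and only if every $\theta_\xi$ is even, that is, if and only if the reflection $\exp_p \xi \mapsto \exp_p(-\xi)$ preserves the Riemannian measure near $N$.
\item[(iii)] $\tr \hat A_\xi^3 = \tr A_\xi^3 + \tr(A_\xi R_\xi) + \frac14 \tr(P R'_\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
We take $p = o$ and drop the subscript $\xi$. Then $R(t) = e^{t\Lambda} R e^{-t\Lambda}$, and in particular $\tr R' = 0$. For $v \in \fm$ the function $y(t) = e^{-t\Lambda} Z(t) v$ solves the equation with constant coefficients (cf.\ \cite{Zil77})
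\begin{equation}\label{jac}
y'' + 2\Lambda y' + Cy = 0 .
\end{equation}
For every real solution $|y'|^2 + \la Cy,y \ra$ is constant, so solutions grow at most linearly on $\R$. Hence
\begin{equation}\label{exppoly}
t^q \theta(t) \ \text{is a finite sum of terms} \ c\, t^k e^{i\omega t} \ \text{with} \ \omega \in \R .
\end{equation}
The differential equation for $Z$ shows that $\theta(t)$ is the determinant of
\[
Z(t)(P + t^{-1}Q) = 1 - tA - t^2 R\left(\tfrac12 P + \tfrac16 Q\right) - t^3 \left( R'\left(\tfrac16 P + \tfrac1{12} Q\right) - \tfrac16 RA \right) + O(t^4).
\]
So $\theta$ is entire of exponential type and $\theta(0) = 1$. Taking the trace of the logarithm and using $QA = 0$ and $\tr R' = 0$ we get, for some constant $c_2$,
\begin{equation}\label{log}
-\log \theta(t) = t \tr A + c_2 t^2 + \tfrac13 t^3 \left( \tr A^3 + \tr (AR) + \tfrac14 \tr (PR') \right) + O(t^4).
\end{equation}

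We claim that all zeros of $\theta$ are real. Suppose that $Z(z)v = 0$ with $z \in \C \setminus \{0\}$ and $0 \neq v \in \fm^\C$, and put $f(s) := e^{-zs\Lambda} Z(zs) v$. Then $f \not\equiv 0$, $f(1) = 0$, and $\la f'(0), f(0) \ra = -z \la (A + \Lambda) f(0), f(0) \ra$ for the Hermitian product. Since $\Lambda$ is skew, $\la \Lambda f(0), f(0) \ra = -2i \operatorname{Im} \int_0^1 \la \Lambda f', f \ra$. Pairing $f'' + 2z\Lambda f' + z^2 Cf = 0$ with $f$ and integrating therefore gives
\[
z^2 \int_0^1 \la Cf,f \ra + z \left( \la Af(0), f(0) \ra + 2 \operatorname{Re} \int_0^1 \la \Lambda f', f \ra \right) = \int_0^1 |f'|^2 > 0 .
\]
The coefficients are real and the first one is nonnegative. Thus $z$ is real.

Now let $t \neq 0$ be real. The operator $Z^{\mathsf T} Z'$ is symmetric and $\ker Z \cap \ker Z' = 0$, because both statements hold at $0$. So $Z'(t)$ maps $\ker Z(t)$ isomorphically onto $(\operatorname{im} Z(t))^\perp$, and the order of vanishing of $\theta$ at $t$ is $\dim \ker Z(t)$. This number is the nullity of the normal exponential map of $N$ at $t\xi$. The end point map $T^\perp \hat N \to V_\fg$ is a morphism of principal $\cK$-bundles covering that map, so it has the same nullity. Its nullity at $t\xi$ is $\dim \ker (1 - t \hat A)$.

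Hence the zeros of $\theta$ are exactly the numbers $1/\mu$, with multiplicities. Hadamard's factorization theorem and $\theta'(0) = -\tr A$ give (i). Comparing (i) with \eqref{log} gives (iii).

If $\theta$ is even, its zeros are symmetric, and so is the spectrum of $\hat A$. Conversely, if the spectrum is symmetric, then $\theta(-t) = e^{2t \tr A} \theta(t)$ by (i). By \eqref{exppoly} this forces $\tr A = 0$, so $\theta$ is even. By analyticity it is enough to check evenness near $t = 0$. This proves (ii).
\end{proof}

\section{Lifting isometries}

Let $\tilde G$ be the simply connected group with Lie algebra $\fg$ and $\tilde K$ its connected subgroup with Lie algebra $\fk$. Then $\tilde M = \tilde G/\tilde K$ is the universal cover of $M$, and the deck transformations are right translations by elements normalizing $\tilde K$. Let $\tilde M = M_0 \times M_1 \times \dots \times M_r$ be the de Rham decomposition, with $M_0$ Euclidean, and write $\fm = \fm_0 \oplus \dots \oplus \fm_r$ accordingly.

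We recall why the pair $(\fg,\fk)$ splits as well (cf.\ \cite[Chapter X, \S 5]{KN}). Up to sign, $\ad(x)|_\fm$ for $x \in \fk$ and $\Lambda_x$ for $x \in \fm$ are covariant derivatives of Killing fields at $o$, so they preserve each $\fm_i$. Hence both components of $[\fm_i,\fm_j]$ vanish for $i \neq j$. Put $\fk_i := [\fm_i,\fm_i]_\fk$. The spaces $\fg_i := \fk_i \oplus \fm_i$ are then mutually orthogonal ideals, and
\[
\fg = \fk_* \oplus \fg_0 \oplus \dots \oplus \fg_r
\]
for an ideal $\fk_* \subset \fk$. By \eqref{sec}, $\fg_0 = \fm_0$ is abelian. Thus $M_i = G_i/K_i$, where $G_i$ is simply connected with Lie algebra $\fg_i$. The map $\Phi_K$ ignores the component in $V_{\fk_*}$, and on the other components it is the product of the parallel transport maps $V_{\fg_i} \to M_i$ followed by the covering $\tilde M \to M$. Here the definitions of Section 1 are used also when $G_i$ is not compact.

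We call $M_i$ an \emph{exceptional factor} of $G/K$ if $G_i/K_i$ is $\mathrm{G}_2/\mathrm{SU}(3) = S^6$ or $\mathrm{Spin}(7)/\mathrm{G}_2 = S^7$. This is a property of the presentation and not of the metric.

\begin{lem}\label{types}
For each $i \geq 1$ one of the following holds.
\begin{enumerate}
\item[(a)] $M_i$ is isometric neither to a round sphere nor to a Lie group with a bi-invariant metric, or else $M_i$ is a round sphere of dimension $\neq 3$ on which $\tau = 0$.
\item[(b)] $M_i$ is isometric to a compact simple Lie group with a bi-invariant metric.
\item[(c)] $M_i$ is exceptional.
\end{enumerate}
Every isometry between factors of type \textup{(a)} preserves $\tau$.
\end{lem}

\begin{proof}
Olmos and Reggiani (\cite{OR12}, \cite[Theorem 2.1]{OR13}) proved that a simply connected irreducible naturally reductive space has only one canonical connection, unless it is a sphere, a Lie group with a bi-invariant metric, or the symmetric dual of such a group. Our curvature is nonnegative, so this gives the last assertion.

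It remains to treat the case where $M_i$ is a sphere of dimension $n \neq 3$, say of curvature $1$. We claim that $\fk_i$ is a maximal subalgebra of $\fg_i$. Suppose that $\fk_i \subsetneq \fh \subsetneq \fg_i$ for a subalgebra $\fh$. Let $\fp \subset \fm_i$ be its orthogonal complement and $x \in \fh \cap \fm_i$ a unit vector. By \eqref{sec} the skew operator $J := \frac12 \ad(x)|_\fp$ of $\fp$ is orthogonal, so $J^2 = -1$. For a unit vector $y \in \fp$ we have $\la [y,Jy],x \ra = 2$, and \eqref{sec} forces $[y,Jy] = 2x$. If a unit vector $z \in \fp$ is orthogonal to $y$ and $Jy$, then polarization gives $[y,Jz] = [Jy,z]$ and $[y,z] = [Jz,Jy]$. The Jacobi identity now yields
\begin{align*}
0 &= \la [y,z],[Jz,Jy] \ra + \la [y,Jz],[Jy,z] \ra + \la [y,Jy],[z,Jz] \ra \\
&= |[y,z]|^2 + |[y,Jz]|^2 + 4,
\end{align*}
which is absurd. So $\dim \fp = 2$, and $\fh \cap \fm_i = [\fp,\fp]$ is a line. Then $n = 3$, and the claim follows.

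By maximality a nonzero centre of $\fg_i$ would act transitively on $S^n$. Hence $\fg_i$ is semisimple and $G_i$ is compact. By the classification of Montgomery, Samelson and Borel \cite[7.13]{Bes}, a compact connected group acting effectively and transitively on $S^n$ is $\mathrm{SO}(n+1)$, $\mathrm{G}_2$ or $\mathrm{Spin}(7)$, or else it preserves a Hopf fibration. In the last case $\fk_i$ is not maximal, and in the first case $\tau = 0$.
\end{proof}

We say that an isometry \emph{lifts} if it is covered, through the parallel transport maps, by an isometry of the Hilbert spaces. The action of each group element lifts to a gauge transformation.

\begin{lem}\label{model}
Let $G'/K'$ and $G''/K''$ be simply connected normal homogeneous spaces whose isotropy algebras are spanned by the isotropy components of the brackets of tangent vectors. Let $\varphi$ be an isometry between them which preserves $\tau$ and the base point. Then $\varphi$ is induced by an isometric isomorphism $F : \fg' \to \fg''$, and $\varphi$ lifts.
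\end{lem}

\begin{proof}
The map $F = d\varphi_o$ preserves $R$ and $\Lambda$. By \eqref{curv} it therefore preserves the operators $\ad([x,y]_\fk)|_\fm$. The isotropy representations are faithful, since an element of $\fk$ commuting with $\fm$ is orthogonal to all $[x,y]_\fk$. So $F[x,y]_\fk := [Fx,Fy]_\fk$ extends $F$ to an isomorphism of Lie algebras. It is isometric because $\la [x,y]_\fk,[z,w]_\fk \ra = \la [[x,y]_\fk,z],w \ra$. The isometry induced by $F$ has the same $1$-jet as $\varphi$, so it equals $\varphi$. The map $u \mapsto F \circ u$ is a lift, as in \cite{M1}.
\end{proof}

\begin{lem}\label{group}
Let $L$ be a compact simple Lie group with a bi-invariant metric, presented as $L/\{e\}$. Every isometry $\varphi : M_i \to L$ lifts. Moreover, if such a $\varphi$ exists, it can be chosen so that $G_i$ contains the left translations of $L$.
\end{lem}

\begin{proof}
We may assume $\varphi(o) = e$. We first show that $\varphi$ carries $\tau$ to a multiple of the form $\tau_L$ of $L/\{e\}$ (cf.\ \cite{OR12}). The covariant derivative at $e$ of a Killing field of $L$ lies in $\ad \fl$. So $\tau$ becomes $\la [Sx,y],z \ra$ for an endomorphism $S$ of $\fl$. Skew-symmetry gives $\ad(Sx) = \ad(x) S$, whence $\tr(\ad(x) S) = 0$ for all $x$. For the Killing form $B$ we get
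\[
B(Sx,y) - B(x,Sy) = \tr(\ad([y,x]) S) = 0 .
\]
Thus $S$ is symmetric. Transposing $\ad(Sx) = \ad(x)S$ shows that $S$ commutes with $\ad \fl$, so $S$ is a scalar $c$. By \eqref{sec} we have $|c| \leq 1$. The inversion of $L$ reverses $\tau_L$ and lifts to $u(t) \mapsto -u(1-t)$. Hence we may assume $c \geq 0$. If $c = 1$, then Lemma \ref{model} applies.

Otherwise write $c = a - b$ with $a,b > 0$ and $a + b = 1$. Give $\fl \oplus \fl$ the inner product $a^{-1}\la\,,\ra \oplus b^{-1}\la\,,\ra$, and identify $(L \times L)/\Delta L$ isometrically with $L$ by $(g_1,g_2) \mapsto g_1g_2^{-1}$. The horizontal lift of $x \in \fl$ is $(ax,-bx)$, so the $3$-form of this presentation is $(a^2 - b^2)\tau_L = c\,\tau_L$. By Lemma \ref{model}, $\varphi$ is induced by an isomorphism $\fg_i \to \fl \oplus \fl$ and is covered by an isometry $V_{\fg_i} \to V_{\fl \oplus \fl}$. Finally send $(u_1,u_2) \in V_{\fl \oplus \fl}$ to
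\[
u(t) := \begin{cases} a^{-1} u_1(t/a) & (0 \leq t < a), \\ -b^{-1} u_2((1-t)/b) & (a \leq t \leq 1). \end{cases}
\]
(For $a = b$ compare \cite{M5}.) This is a linear isometry onto $V_\fl$ with $E_u(1) = E_{u_1}(1)E_{u_2}(1)^{-1}$. So it covers the identity of $L$.
\end{proof}

\begin{prop}\label{lift}
If $G/K$ has no exceptional factor, then every isometry of $G/K$ lifts.
\end{prop}

\begin{proof}
An isometry of $M$ is covered by one of $\tilde M$. The latter is the product of a Euclidean motion of $M_0$ and of isometries $M_i \to M_{\sigma(i)}$ for a permutation $\sigma$. These isometries lift by Lemmas \ref{types} and \ref{model} in type (a), and by Lemma \ref{group} in type (b). The parallel transport map of $M_0$ is $u \mapsto \int_0^1 u$, so a Euclidean motion lifts by acting pointwise. On $V_{\fk_*}$ we take the identity.
\end{proof}

\section{The austere property}

In this section we answer Question A.

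\begin{thm}\label{thmA}
For a compact normal homogeneous space $M = G/K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ has constant sectional curvature.
\item[(ii)] A closed submanifold $N$ of $M$ is austere if and only if $\hat N$ is austere.
\item[(iii)] $\hat N$ is austere for every closed austere submanifold $N$.
\item[(iv)] $\hat N$ is austere whenever $N$ is an embedded closed geodesic or a closed embedded minimal surface.
\end{enumerate}
\end{thm}

Two lemmas provide the test submanifolds for the proof.

\begin{lem}\label{dense}
The vectors $v \in \fm$ for which the geodesic $\exp(tv)o$ is closed are dense in $\fm$.
\end{lem}

\begin{proof}
Fix $v \in \fm$. Let $\fk_v$ be its centralizer in $\fk$, and let $\fc$ be the centralizer of $\fk_v$ in $\fg$. Then $\fc$ is the Lie algebra of a compact subgroup $G_\fc$, it contains $v$, and $\fc = (\fc \cap \fk) \oplus (\fc \cap \fm)$. The subspace $\fz := \fc \cap \fk_v$ is central in $\fc$. Let $\operatorname{pr}$ be the projection of $\fc$ onto the orthogonal complement of $\fz$ in $\fc \cap \fk$.

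The map $g \mapsto \operatorname{pr}(\Ad(g)v)$ on $G_\fc$ vanishes at $e$. It is a submersion there, because an element of $\fc \cap \fk$ orthogonal to $[\fc,v]$ commutes with $v$ and so lies in $\fz$. Take $w \in \fc$ close to $v$ with $\exp(Tw) = e$ for some $T > 0$. By the implicit function theorem there is $g \in G_\fc$ close to $e$ with $\Ad(g)w = v' + x$, where $v' \in \fc \cap \fm$ and $x \in \fz$. Then $v'$ is close to $v$ and $\exp(Tv') = \exp(-Tx) \in K$.
\end{proof}

\begin{lem}\label{surf}
Each of the following manifolds $X$ contains a closed embedded minimal surface with $\tr(A_\xi R_\xi) \neq 0$ for some normal vector $\xi$.
\begin{enumerate}
\item[(1)] $X = \C P^2$.
\item[(2)] $X = (S^d \times \R)/\Gamma$, where $d \geq 2$ and $\Gamma \subset \{\pm 1\} \times \R$.
\item[(3)] $X = (S^3 \times \R)/\Gamma$, where $\Gamma$ is a subgroup of $S^3 \times \R$ acting by right translations.
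\end{enumerate}
Here $\Gamma$ is any discrete subgroup which contains $(1,\ell)$ for some $\ell > 0$.
\end{lem}

\begin{proof}
(1) Let the holomorphic curvature be $4$ and take the Clifford torus $|z_0| = |z_1| = |z_2|$, which is flat, minimal and Lagrangian. For tangent $v$ we have $R_\xi v = |\xi|^2 v + 3\la v,J\xi \ra J\xi$. So $\tr(A_\xi R_\xi) = 3\la A_\xi J\xi, J\xi \ra$. The form $\la A_{Jx}y,z \ra$ is totally symmetric, and it is nonzero because a flat surface in $\C P^2$ cannot be totally geodesic. Hence its cubic polynomial is nonzero.

In (2) and (3) let $S^d$ have radius $1$, let $z$ be the coordinate of $\R$, and let $T$ be the component of $\partial_z$ tangent to the surface. For a unit normal $\xi$ and a tangent vector $v$ we have $\la R_\xi v,v \ra = (1 - \la \xi,\partial_z \ra^2)|v|^2 - \la v,T \ra^2$. Thus on a minimal surface $\tr(A_\xi R_\xi) = -\la \II(T,T),\xi \ra$, where $\II$ is the second fundamental form. So we need $\II(T,T) \not\equiv 0$.

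(2) The projection of $\Gamma$ to $\R$ is $2h\mathbb{Z}$ for some $h > 0$. Write the points of $S^2 \subset S^d$ as $(w,s) \in \C \times \R$, and let $\Delta$ be the triangle $\{s > 0,\ 0 < \arg w < \pi/3\}$. Consider the geodesic pentagon formed by the two meridian sides of $\Delta$ at height $0$, its equatorial side at height $h$, and two vertical segments. We use a construction of Rosenberg (\cite[\S 4]{Ros02}; see \cite[\S\S 1, 3.1]{MPT}). The pentagon bounds a minimal graph over $\Delta$, symmetric about the vertical plane bisecting $\Delta$. Its successive Schwarz reflections form a properly embedded minimal surface $\Sigma \subset S^2 \times \R$, which is invariant under $z \mapsto z + 2h$.

In particular $\Sigma$ is invariant under the bisecting reflection $(w,s,z) \mapsto (e^{i\pi/3}\bar w,s,z)$ and under the half turn $(w,s,z) \mapsto (\bar w,-s,z)$ about a vertical edge. The cube of their product is $(w,s,z) \mapsto (-w,-s,z)$. So $\Sigma$ is $\Gamma$-invariant and $\Sigma/\Gamma$ is a closed embedded minimal surface in $X$.

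Suppose that $\II(T,T) \equiv 0$, and let $z_0 \in (0,h)$ be a regular value of $z|_\Sigma$. The curves of this level are orthogonal to $T \neq 0$, so by minimality their normal curvature vanishes. Their curvature vector is then a multiple of $T$. It is also orthogonal to $\partial_z$, so it is zero. Thus the level set is a disjoint union of great circles, and hence a single great circle. It contains both equatorial vertices of $\Delta$, so it is the equator. But it also meets the graph over the open triangle $\Delta$, a contradiction.

(3) Regard $S^3$ as the group of unit quaternions. Choose $b \in (0,1)$ with $2\pi b \in \mathbb{Q}\ell$ and an imaginary unit quaternion $v$ with $\la i,v \ra = -b^2$. Then $x = (i,b)$ and $y = (v,b)$ are orthogonal elements of the Lie algebra of $S^3 \times \R$, and $[x,y] \neq 0$. For $q \in S^3$ put
\[
F(s,t) := \exp(sx) \exp(ty)\, q .
\]
The coordinate curves are orthogonal geodesics, so $F$ is a minimal immersion. Its congruence class does not depend on $q$. For $q = 1$, at the origin, we have $\II(x,y) = \frac12 [x,y]$ and $T = b(x+y)/(1+b^2)$. Hence $\II(T,T) \neq 0$.

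We choose $q$ so that the image in $X$ is embedded. Suppose that $F(s,t)\gamma = F(s',t')$ with $\gamma = (\rho,z_0) \in \Gamma$, and put $\sigma = s' - s$. Then
\[
q\gamma q^{-1} = \exp(-ty) \bigl( \exp(\sigma x) \exp((z_0/b - \sigma)y) \bigr) \exp(ty).
\]
Taking the real part of the first component gives
\[
2\operatorname{Re} \rho = (1 - b^2)\cos(z_0/b) + (1 + b^2)\cos(2\sigma - z_0/b).
\]
For fixed $\gamma$ this leaves countably many values of $\sigma$. So $q\gamma q^{-1}$ lies in a fixed countable union of circles and points. If $\rho \neq \pm 1$, the conjugacy class of $\gamma$ is a $2$-sphere, and this happens only for a null set of $q$. As $\Gamma$ is countable, we can choose $q$ so that only central elements $\gamma$ occur.

For central $\gamma$ the equation $F(s,t)\gamma = F(s',t')$ depends only on $(s'-s,t'-t)$. These differences form a subgroup of $\R^2$. It is discrete since $F$ is an immersion, and cocompact by the choice of $b$. Thus $F$ induces an embedding of a torus into $X$.
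\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
``(i) $\Rightarrow$ (ii)'': Let $c$ be the curvature and let $s'' + cs = 0$, $s(0) = 0$, $s'(0) = 1$. For a unit normal $\xi$,
\[
\theta_\xi(t) = (s/t)^{q-1} (s')^{\dim N} \det\left(1 - (s/s') A_\xi\right).
\]
Since $s/s'$ is an odd local coordinate at $t = 0$, this function is even if and only if the polynomial $\det(1 - tA_\xi)$ is even. Now apply Theorem \ref{thmdet} (ii).

``(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv)'': Geodesics and minimal surfaces are austere.

``(iv) $\Rightarrow$ (i)'': An austere lift satisfies $\tr \hat A_\xi^3 = 0$. A closed geodesic $\exp(tv)o$ is an orbit, and hence an embedded circle. So Theorem \ref{thmdet} (iii) and Lemma \ref{dense} give $\la R'_\xi v,v \ra = 0$ for all orthogonal $v,\xi \in \fm$. As $R'_\xi$ is symmetric and annihilates $\xi$, it vanishes. Thus the Jacobi operator is parallel along every geodesic. The local geodesic symmetries are therefore isometries, and $\tilde M$ is a symmetric space.

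On a factor of type (a) the geodesic symmetry preserves $\tau$ by Lemma \ref{types}. So $\tau = 0$ there, and $(\fg_i,\fk_i)$ is a symmetric pair. Together with the proof of Lemma \ref{group} this shows that $\fg_1,\dots,\fg_r$ are semisimple.

Suppose that the curvature is not constant. It suffices to find an embedded totally geodesic submanifold $X \subset M$ homothetic to one of the manifolds in Lemma \ref{surf}. Indeed the surface given there is then minimal in $M$, and it satisfies $\tr \hat A_\xi^3 = \tr(A_\xi R_\xi) \neq 0$, contrary to (iv).

If $\tilde M$ has rank one, it is a complex, quaternionic or Cayley projective space other than a sphere. It contains a totally geodesic $\C P^2$ through $o$ \cite{Wol63}, which is an orbit of a compact subgroup of $\tilde G$. The corresponding orbit $X$ in $M$ is embedded and is covered by $\C P^2$. Every self-map of $\C P^2$ has a fixed point, so $X = \C P^2$.

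Now let the rank be at least two. We choose a compact connected subgroup $H \subset G_1$ whose orbit through $o$ is totally geodesic and locally a round sphere $S^d$. In type (a) take the three-dimensional subgroup attached to a root vector of a restricted root $\alpha$, so that $d = 2$. In type (b) take the three-dimensional subgroup of $L$ attached to a root $\alpha$, acting by left translations (Lemma \ref{group}), so that $d = 3$. In type (c) take $H = G_1$.

Next we choose a nonzero $w \in \fg$ commuting with $H$ such that $\exp(tw)o$ is a closed geodesic of $M$. If $\tilde M = M_1$, take $w \in \ker \alpha$ generating a circle subgroup. If $r \geq 2$, take $w \in \fm_2$ tangent to a closed geodesic of $M_2$. Otherwise $\fg_0 \neq 0$. The centre of $\fg$ is the sum of $\fg_0$ and the centre of $\fk_*$, and we take the $\fg_0$-component of a central element outside $\fk$ which generates a circle in $G$.

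In every case the orbit $X = H \exp(\R w)\, o \subset M$ is compact, embedded and totally geodesic, with universal cover $S^d \times \R$. The deck group $\Gamma$ commutes with the lifted actions of $H$ on $S^d$ and of $\exp(\R w)$ on $\R$. The centralizer of the first action in $\mathrm{O}(d+1)$ is $\{\pm 1\}$ for $d = 2,6,7$, and it is the group of right translations for $d = 3$. Finally, if $\exp(\ell w)o = o$, then $\exp(\ell w)$ acts trivially on $X$. So $\Gamma$ contains a nontrivial translation of $\R$. Hence $X$ is as in Lemma \ref{surf} (2) or (3).
\end{proof}

\begin{rem}
The theorem of \cite{M2} for spheres also covers the preimage of $N$ under $\pi : G \to G/K$. Let $K$ be a symmetric subgroup whose involution is isometric. The shape operator $B_\xi$ of $\pi^{-1}(N)$ maps $\fk$ into $T_oN$ and sends $y \in T_oN$ to $A_\xi y + \frac12[\xi,y]$ \cite[Section 2]{M2}. Hence
\[
\det(1 - tB_\xi) = \det\left(1 - tA_\xi - \tfrac14 t^2 PR_\xi P\right), \qquad \tr B_\xi^3 = \tr A_\xi^3 + \tfrac34 \tr(A_\xi R_\xi).
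\]
By the first formula, in constant curvature $\pi^{-1}(N)$ is austere exactly when $N$ is. By the second, in all other cases the surface constructed above has a non-austere preimage in $G$.
\end{rem}

\section{The arid property}

In this section we answer Question B.

\begin{thm}\label{thmB}
For a compact normal homogeneous space $M = G/K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G/K$ has no exceptional factor.
\item[(ii)] Every isometry of $M$ lifts to $V_\fg$.
\item[(iii)] $\hat N$ is arid for every closed arid submanifold $N$.
\item[(iv)] $\hat N$ is weakly reflective for every closed weakly reflective submanifold $N$.
\end{enumerate}
If \textup{(i)} fails, there is a closed weakly reflective submanifold whose lift is not arid.
\end{thm}

For the last assertion we must control all isometries of $V_\fg$ preserving $\hat N$, including those which do not preserve the fibres of $\Phi_K$. We do so by reading bracket relations of $\fg$ from the shape operators.

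\begin{lem}\label{rel}
Let $f$ be an iterated Lie bracket of length $k \geq 2$ and let $\xi_1,\dots,\xi_k \in T_o^\perp N$. At $0 \in \hat N$, the iterated commutator $f(\hat A_{\xi_1},\dots,\hat A_{\xi_k})$ has finite rank if and only if $f(\xi_1,\dots,\xi_k) = 0$ in $\fg$.
\end{lem}

\begin{proof}
Let $X \in V_\fg$ have mean zero and put $Y(t) = \int_0^t X$. Then $\exp(sY) \in \cK$. The curve $\exp(sY) * 0$ in $\hat N$ has initial velocity $-X$, and the normal field $\Ad(\exp sY)\xi$ along it has derivative $[Y,\xi]$. So $\hat A_\xi X$ is the tangential part of $-[\xi,Y]$ (cf.\ \cite{M1}).

Let $I$ be the operator on $L^2([0,1],\R)$ which kills the constants and sends a function of mean zero to its primitive of mean zero. Since $\hat N$ has finite codimension, $\hat A_\xi \equiv -I \otimes \ad \xi$ modulo operators of finite rank. Therefore
\[
f(\hat A_{\xi_1},\dots,\hat A_{\xi_k}) \equiv (-I)^k \otimes \ad f(\xi_1,\dots,\xi_k).
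\]
The lemma follows because $I^k$ has infinite rank and $\ad$ is injective on $[\fg,\fg]$.
\end{proof}

Let $S^n \subset \R^{n+1}$, $n \in \{6,7\}$, be the unit sphere with its exceptional presentation. The group $\mathrm{G}_2$ or $\mathrm{Spin}(7)$ preserves an $(n-3)$-form $\Omega$ on $\R^{n+1}$, the associative or the Cayley calibration \cite{HL82}. For a subspace $W \subset T_pS^n$ with an orthonormal basis $w_1,\dots,w_{n-4}$ put
\[
\kappa(W) := |\Omega(p,w_1,\dots,w_{n-4})| \in [0,1].
\]
Set $f_6(x,y) := [[[x,y],y],x]$ and $f_7(x,y,z) := [[x,y],z]$.

\begin{lem}\label{oct}
Let $W \subset \fm = T_oS^n$ have dimension $n-4$. If $\kappa(W) = 1$, then $f_n$ vanishes on every orthonormal basis of $W$. If $0 < \kappa(W) < 1$, then it vanishes on none.
\end{lem}

\begin{proof}
Neither presentation is a symmetric pair, so $\tau \neq 0$.

Let $n = 7$. By $\mathrm{G}_2$-invariance $[x,y]_\fm$ is a nonzero multiple of the cross product $x \times y$. For an orthonormal basis $x,y,z$ of $W$ we have $\kappa(W) = |\la x \times y,z \ra|$. Since $\mathrm{G}_2$ is transitive on orthonormal pairs and $[\fm,\fm]_\fk \neq 0$, we have $[a,b]_\fk \neq 0$ for all linearly independent $a,b \in \fm$. So $f_7(x,y,z)_\fk = [[x,y]_\fm,z]_\fk$ is nonzero unless $z = \pm x \times y$. In that case $[[x,y]_\fm,z] = 0$ and $\Lambda_x\Lambda_y z = \Lambda_y\Lambda_x z = 0$. Also $R(x,y)z = 0$ on the round sphere. Hence \eqref{curv} gives $[[x,y]_\fk,z] = 0$, and $f_7(x,y,z) = 0$.

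Let $n = 6$. Then $\fm = \C^3$ with complex structure $J$ and K\"ahler form $\omega = \Omega(o,\cdot,\cdot)$. By $\mathrm{SU}(3)$-invariance $\tau$ is the real part of a complex volume form. So for a unit vector $y$ the operator $\Lambda_y$ vanishes on $\C y$, and $\Lambda_y^2 = -c$ on $(\C y)^\perp$ with $c > 0$. Let $x,y$ be an orthonormal basis of $W$, so that $\kappa(W) = |\la x,Jy \ra|$, and put $v = [[x,y],y]$. Then $v_\fk = [[x,y]_\fm,y]_\fk$, and by \eqref{sec}
\[
v_\fm = -C_y x + 4\Lambda_y^2 x = -x + 3\Lambda_y^2 x = -(1+3c)x + 3c\la x,Jy \ra Jy .
\]
If $x = \pm Jy$, then $v = -x$ and $f_6(x,y) = 0$. In general $f_6(x,y)_\fk = 3c\la x,Jy \ra [Jy,x]_\fk$. If $0 < \kappa(W) < 1$, then $Jy$ and $x$ span an $\omega$-isotropic plane. The group $\mathrm{SU}(3)$ is transitive on such planes, and their bivectors span the hyperplane $\ker \omega \subset \bigwedge^2 \fm$. So $[Jy,x]_\fk = 0$ would imply that $\fk = [\fm,\fm]_\fk$ has dimension at most $1$, which is false.
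\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
``(i) $\Rightarrow$ (ii)'' is Proposition \ref{lift}.

``(ii) $\Rightarrow$ (iii), (iv)'': Let $u \in \hat N$, and let $\varphi$ be an isometry of $M$ which preserves $N$ and fixes $p = \Phi_K(u)$. Since $\cK$ is transitive on each fibre, $\varphi$ has a lift fixing $u$. This lift preserves $\hat N$ and acts on $T_u^\perp \hat N$ as $\varphi$ acts on $T_p^\perp N$. Both statements follow.

It remains to prove the last assertion, which shows that each of (iii) and (iv) implies (i). Let $\tilde M = S^n \times M'$ with $S^n$ exceptional, and scale the metric so that $S^n$ has radius $1$. Write $\R^{n+1} = E \oplus E^\perp$ with $\dim E = n-5$. The contraction of $\Omega$ with an orthonormal basis of $E$ is the K\"ahler form $\omega_0$ of an identification $E^\perp = \C^3$. Let $e_1,e_2,e_3$ be a unitary basis, and put
\begin{gather*}
F_1 := \C e_1 \oplus \R e_2, \qquad F_2 := \R ie_2 \oplus \C e_3, \\
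\Sigma := \{ (a+b)/\sqrt2 \mid a \in F_1,\ b \in F_2,\ |a| = |b| = 1 \} \cong S^2 \times S^2 .
\end{gather*}
The normal space of $\Sigma$ in $S^n$ at $(a+b)/\sqrt2$ is $E \oplus \R(a-b)$. Take an orthogonal involution which interchanges $F_1$ with $F_2$ and $a$ with $b$, and which is $-1$ on $E$. It preserves $\Sigma$, fixes the point and reverses all normal vectors. So $\Sigma$ is weakly reflective (cf.\ \cite[Example 2.3]{IST09}).

The deck transformations of $\tilde M \to M$ respect the product $S^n \times M'$. On $S^n$ they commute with $\mathrm{G}_2$ or $\mathrm{Spin}(7)$, so they act there by $\pm 1$. Thus they preserve $\Sigma \times M'$ and commute with $\mathrm{O}(n+1)$. Hence the image $N$ of $\Sigma \times M'$ is a closed weakly reflective submanifold of $M$.

Let $\hat D$ be the set of $u \in \hat N$ at which the normal space has an orthonormal basis $(\xi_j)$ such that $f_n(\hat A_{\xi_1},\dots,\hat A_{\xi_{n-4}})$ has finite rank. Every isometry of $V_\fg$ preserving $\hat N$ preserves $\hat D$. In particular $\cK$ does, so $\hat D = \Phi_K^{-1}(D)$ for some $D \subset N$. On the normal spaces of $\Sigma$ we have
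\[
\kappa = |\omega_0(a,b)| = |\la a,e_2 \ra \la b,ie_2 \ra| .
\]
The invariant $\kappa$ is unchanged by the action of $\tilde G$. So Lemmas \ref{rel} and \ref{oct} show that the preimage $\tilde D$ of $D$ in $\tilde M$ satisfies
\[
\{\kappa = 1\} \times M' \ \subset\ \tilde D \ \subset\ \{\kappa = 0 \text{ or } \kappa = 1\} \times M' .
\]
The set $\{\kappa = 1\} \subset \Sigma$ consists of four points, one of which is $p_0 = (e_2 + ie_2)/\sqrt2$. Near $\{p_0\} \times M'$ the distance to $\tilde D$ is therefore the function $\arccos \la \,\cdot\,,p_0 \ra$ of the first factor.

Take $b = ie_2$ and a unit vector $a \in F_1$ close to but different from $e_2$. Let $u \in \hat N$ lie over a point with first coordinate $(a+b)/\sqrt2$. By \eqref{dist} the function $\delta = \dist(\,\cdot\,,\hat D)$ is smooth near $u$. Its derivative in the normal direction $a-b$ is a nonzero multiple of
\[
\la a-b,p_0 \ra = (\la a,e_2 \ra - 1)/\sqrt2 \neq 0 .
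\]
So the normal component of $\operatorname{grad} \delta$ at $u$ is nonzero. Every isometry which preserves $\hat N$ and fixes $u$ preserves $\delta$, and hence fixes this vector. Thus $\hat N$ is not arid.
\end{proof}

\begin{rem}
If $M$ is $\mathrm{G}_2/\mathrm{SU}(3)$ or $\mathrm{Spin}(7)/\mathrm{G}_2$ itself, then the lift just constructed is austere by Theorem \ref{thmA}. It is thus an austere PF submanifold which is not arid. This complements the arid, non-austere PF submanifolds of \cite{M2}.
\end{rem}

\section{Open problems}

By Theorem \ref{thmA}, the implication from $N$ to $\hat N$ for the austere property characterizes constant curvature. The opposite implication does not. It fails for certain orbits of Hermann actions \cite{M4}, but it holds in the product of a round sphere and a flat torus.

Indeed, in such a product $R_\xi = c^2\Pi$ for a constant $c$ and an orthogonal projection $\Pi$. If $c = 0$, then $\theta_\xi(t) = \det(1 - tA_\xi)$. Otherwise $\theta_\xi(t)$ is a nonzero even function times
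\[
t^{\dim N} \det \bigl( xP\Pi + yP(1 - \Pi) - A_\xi \bigr)\big|_{T_pN}, \qquad x = c\cot ct, \quad y = 1/t .
\]
The odd functions $x$ and $y$ are algebraically independent. So the evenness of $\theta_\xi$ is a polynomial identity in $x$ and $y$, and setting $x = y$ in it shows that the spectrum of $A_\xi$ is symmetric. We do not know the answer to the following problem.

\begin{problem}
For which $G/K$ is every closed submanifold with an austere lift austere? For which $G/K$ is every closed submanifold with an arid lift arid?
\end{problem}

\end{document}
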